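# The retrieval capacity of a Hebbian associative memory as a function of its graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hopfield model with $M=\alpha d$ patterns on a graph of mean degree $d\to\infty$. We determine the smallest error with which any neuronal dynamics can repair a randomly corrupted pattern in a bounded number of steps. No spectral gap is needed: the result covers vertex-transitive, Erdős–Rényi, small-world and truncated power law graphs. A regular graph enters only through a probability measure $\nu$ whose moments count its loops. There are two sharp capacities. Arbitrarily faint cues can be amplified up to the load $(\int(1-\lambda)^{-2}d\nu)^{-1}$, and the errors of a good cue can be removed up to the load $(\int\lambda^{-2}d\nu)^{-1}$. The first capacity vanishes for the complete graph and for lattices of dimension at most four, and is positive for small worlds. The second equals one for the complete graph. Both are positive for networks of overlapping modules. We also identify the limit of the classical parallel dynamics on all these graphs and show that its capacity is linear in $d$.

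## 1. Introduction

In 1982 Hopfield [13] proposed to store binary patterns in the couplings of $N$ neurons by Hebb's rule, and to recall them by letting each neuron follow the sign of its input. The model has since become a standard object in neuroscience, physics and probability. Its free energy on the complete graph has recently been identified [1].

The central question about the model as a memory is its capacity. On the complete graph, a given pattern is exactly stable as long as the number of patterns stays below about $N/(2\log N)$ [20]. If a small fraction of errors is tolerated, the capacity is linear in $N$ [15, 23], and the replica method gives the constant $0.138$ [2].

Brains, however, are not complete graphs. They are usually described as modular small worlds [3]. Rigorous lower bounds on the capacity are available for Erdős–Rényi graphs [5, 17] and for regular graphs with a large spectral gap [16]. Löwe and Vermet [18] asked how the topology of a general graph affects its ability to repair corrupted information. They proved a lower bound of order $\lambda_1^2/(m\log N)$, where $\lambda_1$ is the largest adjacency eigenvalue and $m$ the maximal degree. They assume that all other eigenvalues are smaller than $\lambda_1$ by a factor $\log N$, which excludes lattices, small worlds and modular networks. A non-rigorous computation of Canning and Gardner [6] suggests that the relevant quantity at linear load is the abundance of short loops.

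The capacity also depends on the neurons. Non-monotone responses increase it considerably, according to simulations and physical arguments [14, 22]. Meilijson and Ruppin [21] asked for the best history-dependent response on a given architecture, and analyzed two iterations.

The present paper answers the two questions together. For a wide class of graphs, we compute the limit of every retrieval dynamics, and we find the optimal error over all dynamics and any fixed number of iterations. This gives explicit capacities in terms of the spectrum of the graph.

The proof shows that a Hebbian matrix on a graph, although sparse and possibly geometric, acts on the neurons like a dense orthogonally invariant matrix with a rank one perturbation. Comparisons by tree and cactus diagrams were developed for other matrices in [12, 27]. Optimality among iterative algorithms was first studied in [7]. For spiked orthogonally invariant matrices with a Hölder continuous spectral density, it was established by Dudeja, Liu and Ma [9], and the recursion (3.3) below is a form of their state evolution. Our spectra may have atoms, which are responsible for one of the two capacities, so we give a separate short proof of this step.

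Section 2 defines the model, and Section 3 states the results and applies them to examples. Section 4 constructs the limiting system and compares it with the network. Section 5 contains the proofs of the main results. The Appendix checks our hypotheses for the examples.

## 2. The model

Let $G=G_N$ be a simple graph on $\{1,\dots,N\}$ with adjacency matrix $A$. Let $d=d_N\to\infty$ and put $P=A/d$. Each neuron has a deterministic weight $w_i$, and its degree will be close to $w_id$. For regular graphs $w_i\equiv1$.

The patterns $\xi^1,\dots,\xi^M$ are independent and uniform on $\{-1,1\}^N$, and $M/d\to\alpha\in(0,\infty)$. The couplings are
$$J_{ij}=P_{ij}\sum_{\mu=1}^M\xi_i^\mu\xi_j^\mu .$$
We wish to recall $\xi=\xi^1$ from a cue $y$, obtained by flipping each coordinate of $\xi$ independently with probability $\varrho\in(0,\frac12)$. Each neuron also has an independent random seed $\eta_i$, uniform on $[0,1]$. We call $(w_i,\xi_i,y_i,\eta_i)$ the *data* of neuron $i$.

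**Definition 2.1.** A *retrieval dynamics* is given by continuous functions $f_0,f_1,\dots$ with values in $[-1,1]$, not depending on $N$, through
$$x_i(t)=f_t\big(w_i,y_i,\eta_i,h_i(0),\dots,h_i(t-1)\big),\qquad h(t)=Jx(t).$$
We also count among the retrieval dynamics the classical parallel dynamics $x(0)=y$, $x_i(t+1)=\operatorname{sgn}h_i(t)$.

Thus a neuron may use its cue and the whole history of its summed input. This allows graded and non-monotone responses, adaptation, self-inhibition and noise. A neuron does not know its position in the graph and cannot read its synapses one by one. The error at time $t$ is
$$\varepsilon_N(t)=\frac1{2N}\sum_{i=1}^N|x_i(t)-\xi_i| .$$
For states in $\{-1,1\}^N$ this is the fraction of wrong neurons.

In the first step, the input of a neuron is a signal plus a Gaussian noise, and only its degree matters. Later the states depend on the other patterns, and the noise they cause returns to a neuron along the loops of the graph.

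## 3. Results

We make two assumptions.

**(H1)** There is $C\ge1$ such that all degrees are at most $Cd$ and $1/C\le w_i\le C$. The empirical distribution of the $w_i$ converges to the law of a random variable $w$ with $\mathbb Ew=1$.

**(H2)** There is a probability measure $\nu$ on $[-1,1]$ such that, for all $k\ge1$ and all continuous $\varphi_1,\dots,\varphi_k$, with $D_l=\operatorname{diag}(\varphi_l(w_i))$,
$$\frac1N\sum_i\Big|\,d\,(PD_1PD_2\cdots PD_kP)_{ii}-w_i\prod_{l=1}^k\mathbb E[w\varphi_l(w)]\int\lambda^{k-1}d\nu\,\Big|\longrightarrow0 .$$

For random graphs independent of the patterns, the cue and the seeds, it suffices that these conditions hold in probability, as one sees by passing to subsequences.

**Remark 3.1.** For $w_i\equiv1$, condition (H2) says that most vertices lie on about the same number of closed walks of each length. The mean of $\nu$ is then the clustering coefficient. If $G$ is vertex-transitive and $P$ has eigenvalues $\lambda_j$, then (H2) only asks that the probability measures
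$$\frac dN\sum_j\lambda_j^2\,\delta_{\lambda_j}\tag{3.1}$$
converge to $\nu$. Hence every sequence of vertex-transitive graphs of diverging degree satisfies our assumptions along subsequences. Under the spectral gap condition of [18], the limit of (3.1) is carried by $\{0,1\}$, just as for an Erdős–Rényi graph.

The answer involves one function for the graph and one for the neuron. For $\operatorname{Im}z>0$, the equation
$$F+\alpha\int\frac{\nu(d\lambda)}{F-\lambda}=z$$
has a unique solution $F(z)$ in the upper half-plane, and $F$ extends continuously to the real axis (see Section 4). For $u>0$ put
$$Q(u)=\frac1\pi\int_{\mathbb R}\frac{\operatorname{Im}F(x)}{|F(x)-1|^2+u|F(x)|^2}\,dx .\tag{3.2}$$

Let $w,Z,\chi$ be independent, with $Z$ standard normal and $\mathbb P(\chi=-1)=\varrho=1-\mathbb P(\chi=1)$. Put $\ell=\frac12\log\frac{1-\varrho}\varrho$ and, for $s\ge0$,
$$L_s=sw+\sqrt{sw}\,Z+\ell\chi,\qquad e(s)=\mathbb E[w(1-\tanh L_s)],\qquad \operatorname{err}(s)=\mathbb P(L_s<0).$$
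We set $\operatorname{err}(\infty)=0$. Finally, let
$$R(s)=\frac1{e(s)}-1-s,\qquad S(u)=\frac1{Q(u)}-1-u,\qquad s_0=0,\quad s_{n+1}=S(R(s_n)).\tag{3.3}$$
The functions $R$ and $S$ are continuous, and we will see that they are nondecreasing. So $s_n$ increases to the smallest fixed point $s_*$ of $S\circ R$, where $s_*=\infty$ if there is none.

**Theorem 3.2.** *Assume* (H1) *and* (H2). *For every retrieval dynamics and every $t$, the error $\varepsilon_N(t)$ converges in probability to a number $\varepsilon(t)$, which depends on the graphs only through $\nu$ and the law of $w$. The infimum of $\varepsilon(t)$ over all retrieval dynamics and all $t$ is*
$$\varepsilon_*(\varrho)=\operatorname{err}(s_*).$$

**Remark 3.3.** Here $N\to\infty$ is taken before $t\to\infty$, the corruption is random, and errors are counted as a fraction of $N$. The theorem therefore does not contain the result of [18], which concerns exact recovery from every nearby input at a load smaller by a factor $\log N$. Also, the lower bound concerns retrieval dynamics, and not arbitrary algorithms with access to the entries of $J$.

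The formula leads to two sharp capacities. With the convention $1/\infty=0$, define
$$\alpha_0=\Big(\int\frac{\nu(d\lambda)}{\lambda^2}\Big)^{-1},\qquad\alpha_1=\Big(\int\frac{\nu(d\lambda)}{(1-\lambda)^2}\Big)^{-1}.$$
Let $\Phi$ be the standard normal distribution function.

**Theorem 3.4.** *Assume* (H1) *and* (H2) *with $w_i\equiv1$.*

(a) *If $\alpha<\alpha_1$, then $\varepsilon_*(\varrho)\le\Phi(-\sqrt{\alpha_1/\alpha-1})<\frac12$ for all $\varrho$. If $\alpha>\alpha_1$, then $\varepsilon_*(\varrho)\to\frac12$ as $\varrho\uparrow\frac12$.*

(b) *If $\alpha<\alpha_0$, then $\varepsilon_*(\varrho)=0$ for all sufficiently small $\varrho$. If $\alpha>\alpha_0$, then $\varepsilon_*(\varrho)>0$ for all $\varrho$.*

(c) *If $\alpha\le\frac14\min(\alpha_0,\alpha_1)$, then $\varepsilon_*(\varrho)=0$ for all $\varrho<\frac12$.*

In other words, $\alpha_1$ is the capacity for responding to arbitrarily faint cues, and $\alpha_0$ is the capacity for cleaning a cue. The capacity for doing both is $\min(\alpha_0,\alpha_1)$, up to a factor of at most four.

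**Remark 3.5.** The moments $m_k$ of $\nu$ are nonnegative by (H2), and $1/\alpha_1=\sum_{k\ge0}(k+1)m_k$. Thus the critical number of patterns $\alpha_1d$ is the reciprocal of the expected number of intersections of two independent random walks started at the same neuron. (The length of the walks is sent to infinity after $N$.)

Jensen's inequality gives $\alpha_0\le m_2$ and $m_{2j}\ge m_2^j$. Hence every architecture obeys the trade-off
$$\alpha_1\le\frac{(1-\alpha_0)^2}{1+\alpha_0}.$$
In particular $\min(\alpha_0,\alpha_1)\le\frac13$. Moreover, $\alpha_1=1$ only if $\nu=\delta_0$, that is, if short loops are negligible.

The classical dynamics has a capacity of order $d$ on all these graphs.

**Theorem 3.6.** *Assume* (H1) *and* (H2). *There is $c>0$, depending only on $C$, such that for $\alpha\le c(1-2\varrho)^2$ the classical parallel dynamics satisfies*
$$\varepsilon(t)\le2\exp\Big(-\frac{(1-2\varrho)^2}{18C\alpha}\Big)\qquad\text{for all }t\ge1 .$$

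We now turn to examples. Their measures $\nu$ are computed in the Appendix. Several of them are point masses, for which (3.3) becomes elementary.

**Proposition 3.7.** *If $\nu=\delta_\lambda$, then $s_*$ is the smallest positive zero of*
$$\psi(s)=1+\lambda^2s-(1+\lambda s)^2e(s)-\alpha s,$$
*and $s_*=\infty$ if there is none.*

We will also use the following bound, valid for $w\equiv1$. Since $1-\tanh L\le \exp(-L)$,
$$e(s)\le2\sqrt{\varrho(1-\varrho)}\,\exp(-s/2).\tag{3.4}$$

**Corollary 3.8.** *On the complete graph, $\varepsilon_*(\varrho)=0$ for $\alpha<\alpha_c(\varrho)$ and $\varepsilon_*(\varrho)>0$ for $\alpha>\alpha_c(\varrho)$, where*
$$\alpha_c(\varrho)=\inf_{s>0}\frac{1+s}s\big(1-(1+s)e(s)\big).$$
*We have $\alpha_c(\varrho)=1$ for $\varrho\le0.02$, and $\alpha_c(\varrho)\to0$ as $\varrho\uparrow\frac12$.*

*Proof.* Here $\nu=\delta_1$, so the formula follows from Proposition 3.7. Letting $s\to\infty$ gives $\alpha_c\le1$. For $\varrho\le0.02$, (3.4) gives $(1+s)^2e(s)\le0.28\cdot16\exp(-3/2)<1$, whence $\alpha_c\ge1$. The last claim follows from Theorem 3.4(a), because $\alpha_1=0$. ∎

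So Hebb's couplings on the complete graph support $N$ patterns when the neurons are chosen optimally.

Next, take weights as in (H1) and join $i$ and $j$ independently with probability $dw_iw_j/N$, as in [8]. For $w_i\equiv1$ this is the Erdős–Rényi graph.

**Corollary 3.9.** *For this graph with $\log N\ll d\ll N$, the number $s_*$ is the smallest positive solution of $\alpha s=1-e(s)$. If $\alpha<\mathbb Ew^2$, then $\sup_\varrho\varepsilon_*(\varrho)<\frac12$. If $\alpha>\mathbb Ew^2$, then $\varepsilon_*(\varrho)\to\frac12$ as $\varrho\uparrow\frac12$.*

*Proof.* Here $\nu=\delta_0$, and Proposition 3.7 applies. Write $\psi_\varrho$ for $\psi$, which is also defined for $\varrho=\frac12$. As $s\downarrow0$,
$$\psi_{1/2}(s)=(\mathbb Ew^2-\alpha)s+o(s).$$
The quantity $e(s)$ is a minimal mean square error (see Lemma 5.2), which a cue can only decrease. Hence $\psi_\varrho\ge\psi_{1/2}$. If $\alpha<\mathbb Ew^2$, it follows that $s_*\ge s'$ for some $s'>0$ independent of $\varrho$, and so $\varepsilon_*\le\mathbb E\Phi(-\sqrt{s'w})$. If $\alpha>\mathbb Ew^2$, then for each small $s>0$ we have $\psi_\varrho(s)<0$ when $\varrho$ is close to $\frac12$. Thus $s_*\to0$. ∎

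**Remark 3.10.** Let $w$ have a density proportional to $x^{-\beta}$ on an interval $[a,Ka]$, with $\beta>2$. As $K\to\infty$, the threshold $\mathbb Ew^2$ tends to $(\beta-2)^2/((\beta-1)(\beta-3))$ if $\beta>3$, and to infinity if $\beta\le3$. It was asked in [18] whether the restriction $\beta>3$ made there has an intrinsic meaning. For faint cues the exponent $3$ is indeed critical, but heavier tails increase the capacity.

Our last examples violate the spectral gap condition of [18].

- The *lattice* of dimension $D$ joins the points of $(\mathbb Z/n\mathbb Z)^D$ at sup-distance at most $r$, where $1\ll r\ll n$.
- The *small world* [24] is the lattice with $D=1$ and $2r\sim(1-p)d$, in which every other pair is joined independently with probability $pd/N$. Here $p\in(0,1)$ is fixed and $\log N\ll d\ll N$.
- The *modular graph* has vertex set $\{1,\dots,n\}^k$, with $k\ge2$ fixed, and joins vertices that differ in exactly one coordinate. Each neuron belongs to $k$ fully connected modules.

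Write $\operatorname{sinc}\omega=\sin\omega/\omega$.

**Corollary 3.11.** *For the lattice, $\alpha_0=0$, and $\alpha_1>0$ if and only if $D\ge5$. For the small world, $\alpha_0=0$ and*
$$\frac1{\alpha_1}=p+\frac{1-p}\pi\int_{\mathbb R}\frac{\operatorname{sinc}^2\omega}{(1-(1-p)\operatorname{sinc}\omega)^2}\,d\omega\le\frac1{p^2}.$$
*For the modular graph, $\alpha_0=k^{-2}$ and $\alpha_1=(1-1/k)^2$. In particular, $\varepsilon_*(\varrho)=0$ for every $\varrho<\frac12$ when $\alpha\le1/(4k^2)$.*

*Proof.* Let $\omega_1,\omega_2,\dots$ be independent with density $\pi^{-1}\operatorname{sinc}^2\omega$. For the lattice, $\nu$ is the law of $\prod_{a\le D}\operatorname{sinc}\omega_a$. Hence $\int\lambda^{-2}d\nu=\pi^{-D}\int_{\mathbb R^D}d\omega=\infty$. The function $1-\prod_a\operatorname{sinc}\omega_a$ is of order $|\omega|^2$ near the origin and bounded below elsewhere. So $\alpha_1>0$ exactly when $|\omega|^{-4}$ is locally integrable in $\mathbb R^D$.

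For the small world, $\nu$ is $p\delta_0$ plus $1-p$ times the law of $(1-p)\operatorname{sinc}\omega_1$. For the modular graph, $\nu=\delta_{1/k}$, and Theorem 3.4(c) applies. ∎

Overlapping modules can therefore clean an arbitrarily faint cue at a positive load. The complete graph, the sparse Erdős–Rényi graph and the lattices cannot do so at any positive load.

## 4. Technical preparations

We first describe the spectrum of the noise. Put
$$H(\zeta)=\zeta+\alpha\int\frac{\nu(d\lambda)}{\zeta-\lambda},\qquad\Omega=\Big\{\zeta:\operatorname{Im}\zeta>0,\ \alpha\int\frac{\nu(d\lambda)}{|\zeta-\lambda|^2}<1\Big\}.$$
Thus $\Omega$ is the part of the upper half-plane where $\operatorname{Im}H>0$. Biane [4] proved that $H$ maps $\overline\Omega$ homeomorphically onto the closed upper half-plane, and maps $\Omega$ conformally onto the open one. The function $F$ is its inverse.

**Lemma 4.1.** *For $\theta\in\{0,1\}$, the function $1/(F-\theta)$ is the Cauchy transform of a probability measure $\gamma_\theta$ on $[-1-2\sqrt\alpha,1+2\sqrt\alpha]$. This measure consists of the density*
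$$q_\theta=\frac{\operatorname{Im}F}{\pi|F-\theta|^2},$$
*of total mass $\min(1,\alpha/\alpha_\theta)$, and at most one atom, located where $F=\theta$. If $\alpha>\alpha_\theta$, then $|F-\theta|$ is bounded away from zero. The free cumulants of $\gamma_0$ are $\kappa_1=0$ and $\kappa_k=\alpha\int\lambda^{k-2}d\nu$ for $k\ge2$.*

*Proof.* By Fatou's lemma, $\alpha\int|\zeta-\lambda|^{-2}d\nu\le1$ on $\overline\Omega$. The Cauchy–Schwarz inequality gives $|F(z)-z|\le\sqrt\alpha$, so $1/(F-\theta)$ is the Cauchy transform of a probability measure. The non-real boundary points of $\Omega$ lie within $\sqrt\alpha$ of $[-1,1]$. Hence $F(x)$ is real and different from $0$ and $1$ when $|x|>1+2\sqrt\alpha$. Since $F$ is continuous and injective, Stieltjes inversion gives the support, the density and the location of the possible atom.

If $\alpha>\alpha_\theta$, then $\theta\notin\overline\Omega$ and there is no atom. If $\alpha\le\alpha_\theta$, then $\theta\in\overline\Omega$. The mass of $\gamma_\theta$ at $H(\theta)$ is the limit of
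$$\frac{H(\zeta)-H(\theta)}{\zeta-\theta}=1-\alpha\int\frac{\nu(d\lambda)}{(\zeta-\lambda)(\theta-\lambda)}$$
along $\zeta=F(H(\theta)+i\delta)$, $\delta\downarrow0$. The functions $(\zeta-\lambda)^{-1}$ are bounded in $L^2(\nu)$ and converge almost everywhere, hence weakly. The limit is therefore $1-\alpha/\alpha_\theta$.

Finally, the $R$-transform of $\gamma_0$ is $H(1/z)-1/z=\alpha\int z(1-\lambda z)^{-1}d\nu$. ∎

In particular, $\gamma_0$ has mean $0$, variance $\alpha$ and a nonzero density, so that $Q>0$. The atoms of $\gamma_0$ and $\gamma_1$ lie at different points. We write $\gamma(p)=\int p\,d\gamma$.

**The limiting neuron.** Let $(w,\xi,y,\eta)$ have the limiting law of the data, let $\mathcal F_0$ be the $\sigma$-field they generate, and let $\mathcal U_0=L^2(\mathcal F_0)$. Write $L_0^2$ for the centered functions in $L^2(\gamma_0)$.

Given $\mathcal F_n$ and $\mathcal U_n$, adjoin an isonormal Gaussian process on $\mathcal U_n\otimes L_0^2$, independent of $\mathcal F_n$. Let $\mathcal G_n$ be its range, let $\mathcal F_{n+1}$ be the enlarged $\sigma$-field, and put
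$$\mathcal U_{n+1}=L^2(\mathcal F_{n+1})\ominus\big(L^2(\mathcal F_n)\oplus\mathcal G_n\big).$$
With $\mathcal U=\bigoplus\mathcal U_n$ and $\mathcal G=\bigoplus\mathcal G_n$ we obtain
$$\mathcal H:=L^2(\mathcal F_\infty)=\mathcal U\oplus\mathcal G .$$
The space $\mathcal G$ is the range of an isonormal process $Z$ on $\mathcal U\otimes L_0^2$, which is independent of the data.

This identifies $\mathcal H$ with $\mathcal U\otimes L^2(\gamma_0)$. Let $\mathcal W$ be multiplication by the variable in the second factor. Then $\|\mathcal W\|\le1+2\sqrt\alpha$, and for $U\in\mathcal U$ and every polynomial $p$,
$$p(\mathcal W)U=\gamma_0(p)\,U+Z\big(U\otimes(p-\gamma_0(p))\big).\tag{4.1}$$
Let $v=\sqrt w\,\xi$, a unit vector of $\mathcal U$, and put
$$\mathcal BX=\langle X,v\rangle v,\qquad\mathcal J=\mathcal B+\mathcal W .$$

We will repeatedly use the following observation. If $X\in\mathcal H$ is measurable with respect to the data and a closed subspace $\mathcal N\subset\mathcal G$, then its projection on $\mathcal G$ lies in $\mathcal N$. Indeed, $X$ is independent of $\mathcal G\ominus\mathcal N$.

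**Two finite systems.** On the graph, write $J_{ij}=\sqrt{w_iw_j}\,(B_{ij}+W_{ij})$, where $B$ comes from $\xi^1$ and $W$ from the other patterns.

For comparison, let $g^\mu$ be independent standard Gaussian vectors in $\mathbb R^N$, independent of the data. Choose finitely many numbers $l_\mu\in[-1,1]$, depending on $N$, with $N^{-1}\sum_\mu l_\mu^2\delta_{l_\mu}\to\alpha\nu$. Put $v_i=\sqrt{w_i}\,\xi_i$ and
$$B'_{ij}=\frac{v_iv_j}N,\qquad W'_{ij}=\frac1N\sum_\mu l_\mu\big(g_i^\mu g_j^\mu-\delta_{ij}\big).$$
The law of $W'$ is orthogonally invariant. Bernstein's inequality on a net of the unit sphere [26] shows that $\|W'\|$ is bounded by a constant with high probability.

If $\nu$ has finite support not containing $0$, we take the $l_\mu$ from this support. The Marchenko–Pastur theorem [19] then states that the spectral distribution of $W'$ converges in probability to the law with $R$-transform $\alpha\int z(1-\lambda z)^{-1}d\nu$, which is $\gamma_0$. For general $\nu$, we take the $l_\mu$ from a sufficiently slowly improving approximation by such measures, so that the same convergence holds.

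An *expression* is formed from continuous functions of the data by finitely many linear combinations, products, and applications of the symbols $B$ and $W$. An expression $Y$ has a value $Y^G\in\mathbb R^N$ on the graph and a value $Y'\in\mathbb R^N$ in the comparison system, products being taken coordinatewise. Its value in $\mathcal H$, computed with $\mathcal B$ and $\mathcal W$, is again denoted by $Y$. We write $\operatorname{av}(X)=N^{-1}\sum_iX_i$.

**Lemma 4.2.** *For every expression $Y$, the averages $\operatorname{av}(Y^G)$ and $\operatorname{av}(Y')$ converge in $L^2$ to the same constant.*

*Proof.* By linearity, we may assume that $Y$ is described by a tree whose vertices carry functions of the data and whose edges are marked $B$ or $W$. Then $\operatorname{av}(Y^G)$ is $N^{-1}$ times a sum over all labellings of the vertices by neurons. Absorb the factors $w_i^{-1/2}$ and $\xi^1_i$ into the vertex functions. A $B$-edge now has weight $P_{ij}$, and a $W$-edge has weight $P_{ij}\sum_{\mu\ge2}\xi_i^\mu\xi_j^\mu$. Expand these sums and call $\mu$ the *color* of the edge.

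Group the terms according to which labels and which colors coincide. Identifying vertices with equal labels gives a connected multigraph $\Gamma$. Let $c$ be its number of colors and $r=|E(\Gamma)|-|V(\Gamma)|+1$ its cycle rank. Bound the entries of $P$ by $1/d$ outside a spanning tree, and the row sums by $C$ along it. This gives
$$\sum_{\text{labels}}\ \prod_{\text{edges}}P_{ij}=O(d^{-r}),\tag{4.2}$$
uniformly when the label of one vertex is fixed. So the group contributes $O(d^{c-r})$.

Its expectation vanishes unless each color class has even degree at every vertex. The classes are then disjoint nonzero elements of the cycle space of $\Gamma$ over $\mathbb F_2$. Hence $c\le r$, and only groups with $c=r$ survive in the limit.

In such a group the classes form a basis, so every cycle is a union of classes. A cycle has no proper nonempty even subgraph, so it is a single class. Conversely, each class contains a cycle. Therefore every block of $\Gamma$ is either a cycle forming one color class, or a bridge marked $B$.

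For these groups the factors $\xi_i^\mu$, $\mu\ge2$, multiply to $1$. Averaging over the data leaves a continuous function $\varphi_a$ of the weight at each vertex $a$. We may drop the condition that the labels are distinct, because a further identification increases $r$.

Now remove pendant blocks one at a time. By (H2), a pendant cycle of length $k$ attached at label $i$, together with its choice of color, can be replaced by $\kappa_kw_i\prod_a\mathbb E[w\varphi_a(w)]$. The product runs over its other vertices. A pendant bridge can be replaced by $w_i\mathbb E[w\varphi_a(w)]$; this is the case $k=1$ of (H2), since $dP_{ij}^2=P_{ij}$. Each replacement costs $o(1)$, by (4.2) applied to the rest of $\Gamma$. The expected contribution of the group thus tends to
$$\prod_{\text{cycles}}\kappa_{\text{length}}\ \prod_a\mathbb E\big[w^{n(a)}\varphi_a(w)\big],\tag{4.3}$$
where $n(a)$ is the number of blocks containing $a$.

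For the second moment, apply the same argument to two copies of the tree, with prefactor $N^{-2}$. Connected quotients contribute $O(1/N)$. In the other surviving groups each color class is one cycle, so the copies share neither labels nor colors. The second moment therefore converges to the square of the limiting mean.

In the comparison system, $P_{ij}$ is replaced by $w_iw_j/N$, and $d$ by $N$. A color class consisting of one edge has mean zero, even if that edge is a loop. A class with $k\ge2$ edges has $\sum_\mu|l_\mu|^k=O(N)$ and $\sum_\mu l_\mu^k=(\kappa_k+o(1))N$. Allowing colors to coincide changes the sum only at lower order, and the Gaussian factors along a cycle have mean $1$. So the same groups survive, with the same limits (4.3). ∎

We identify the constant by conditioning on a Haar matrix, as in [10, 25].

**Lemma 4.3.** *The value in $\mathcal H$ of every expression $Y$ is well defined. It is a polynomial, with coefficients continuous in the data, in finitely many elements of $\mathcal G$ that are themselves values of expressions. Moreover, $\operatorname{av}(Y^G)\to\mathbb EY$ in probability.*

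*Proof.* By Lemma 4.2 we may work in the comparison system. Call two expressions *equivalent* if they agree in $\mathcal H$ and their difference $\Delta$ satisfies $\operatorname{av}(\Delta'^2)\to0$ in probability. Equivalence is preserved by $B$ and $W$, because their norms are bounded. It is preserved by products, by the Cauchy–Schwarz inequality and the moment bounds of Lemma 4.2.

Let $Y$ involve $n$ applications of $W$, and let $p_0=1,p_1,\dots$ be the orthonormal polynomials of $\gamma_0$. We go through the operations that build $Y$ and maintain a list of expressions $U_1,\dots,U_m$ whose values are orthonormal in $\mathcal U$. Put $Z_{a,k}=p_k(W)U_a$ for $1\le k\le n$. By (4.1), their values are independent standard normal variables, independent of the data. The induction hypothesis is:

1. Each $U_a$ is a polynomial in the $Z_{b,k}$ with $b<a$, and each subexpression met so far is equivalent to a polynomial in the $Z_{b,k}$. The indices $k$ that occur are at most the number of applications of $W$ so far.
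2. The average of every polynomial in the $Z'_{a,k}$ converges in probability to the expectation of its value in $\mathcal H$.

By 2, polynomials with the same value in $\mathcal H$ are equivalent, and $BX$ is equivalent to $\mathbb E[vX]\,v$. Only the application of $W$ to a polynomial $X$ needs an argument.

The projection of $X$ on $\mathcal G$ is a linear combination of the $Z_{a,k}$ occurring in $X$. The remainder lies in $\mathcal U$. If it is not in the span of $U_1,\dots,U_m$, the Gram–Schmidt procedure gives a new polynomial $U_{m+1}$. In either case $X$ is equivalent to a linear combination of the $p_k(W)U_a$ with $k\ge0$. So is $WX$, with $k$ raised by at most one. It remains to extend 2 to the $Z_{m+1,k}$.

Write $W'=O\Lambda O^T$, where $\Lambda$ is diagonal and $O$ is Haar distributed and independent of $\Lambda$ and the data. Condition on $\Lambda$, the data, and the vectors $O^TU'_a$ and $Z'_{a,k}$ for $a\le m$. This prescribes $O$ on the vectors $p_k(\Lambda)O^TU_a'$, $0\le k\le n$. Each vector to which $O$ or $O^T$ was applied was determined by earlier observations. Hence $O$ is conditionally Haar distributed between the orthogonal complements of these vectors and of their images.

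Normalize inner products by $N$. The vector $U'_{m+1}$ is determined by the conditioning. By 2, it forms an asymptotically orthonormal family together with the prescribed images. Thus $O^TU'_{m+1}$ differs by $o(1)$ in norm from a fresh standard Gaussian vector. Since $\Lambda$ is bounded and has limiting law $\gamma_0$, the vectors $p_k(\Lambda)O^TU'_{m+1}$, $0\le k\le n$, are asymptotically orthonormal and orthogonal to the earlier ones.

Condition also on $O^TU'_{m+1}$ and apply $O$. We find that $Z'_{m+1,1},\dots,Z'_{m+1,n}$ equal fresh independent standard Gaussian vectors, up to linear combinations with coefficients $o(1)$ of these Gaussian vectors, the $U'_a$ and the earlier $Z'_{a,k}$. All these vectors have bounded empirical moments of every order. So 2 follows from the conditional Chebyshev inequality. ∎

To pass from polynomials to general neurons we need a continuity estimate. The operator norm of $J$ can be unbounded when $d$ grows slowly, but the following substitute always holds.

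**Lemma 4.4.** *There is a constant $K$ such that, with high probability, there is a set $V_0$ of $o(N)$ vertices with*
$$\sum_{i\notin V_0}|(Jx)_i|\le K\sqrt N\,\|x\|_2\qquad\text{for all }x\in\mathbb R^N .$$

*Proof.* The part of $J$ coming from $\xi^1$ has operator norm at most $C$. Write the rest as $T+T^T$, with $T$ strictly lower triangular.

Let $\Xi_i$ be the matrix $(\xi_j^\mu)$, where $\mu\ge2$ and $j<i$ runs over neighbors of $i$. Both its dimensions are $O(d)$. Hence $\mathbb P(\|\Xi_i\|>K_1\sqrt d)\le2\exp(-d)$ for a suitable $K_1$ [26, Theorem 4.4.5]. Call $i$ *bad* if this event occurs. The expected number of vertices with a bad neighbor is at most $2Cd\exp(-d)N=o(N)$.

Fix $\sigma\in\{-1,1\}^N$ and condition on the patterns at the vertices $j<i$. This determines whether $i$ is bad. If it is not, then $(T\sigma)_i$ is a sum of independent signs whose squared coefficients add up to at most $K_2=CK_1^2$. The conditional mean of $\exp((T\sigma)_i^2/(4K_2))$ is then at most $\sqrt2$. Iterating, we get
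$$\mathbb P\Big(\sum_{i\text{ not bad}}(T\sigma)_i^2>8K_2N\Big)\le2^{N/2}\exp(-2N).$$
With high probability the sum is therefore at most $8K_2N$ for all $\sigma$ at once.

Let $\tilde x$ be $x$ with its bad coordinates set to zero. Then
$$\|T^T\tilde x\|_1=\max_\sigma\ (T\sigma)\cdot\tilde x\le\sqrt{8K_2N}\,\|x\|_2 .$$
Moreover, $(T^Tx)_i=(T^T\tilde x)_i$ unless $i$ has a bad neighbor. Reversing the order of the vertices gives the same estimate for $T$. ∎

## 5. Proof of the main results

We first show that the network is described by the limiting neuron. Given a retrieval dynamics, define in $\mathcal H$
$$x(t)=f_t\big(w,y,\eta,h(0),\dots,h(t-1)\big),\qquad h(t)=\sqrt w\,\mathcal J\big(\sqrt w\,x(t)\big).\tag{5.1}$$
For the classical dynamics on the complete graph, a limiting description was derived non-rigorously in [11].

**Lemma 5.1.** *For every retrieval dynamics and every $t$, the empirical distribution of the data, $h_i(0),\dots,h_i(t-1)$ and $x_i(t)$ converges weakly, in probability, to the law given by* (5.1). *In particular, $\varepsilon_N(t)\to\varepsilon(t)=\frac12\mathbb E|x(t)-\xi|$.*

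*Proof.* Suppose first that each $f_t$ is almost surely continuous at its argument in (5.1). We show by induction that $x(t)$ can be approximated by expressions. By this we mean that for every $\delta>0$ there is an expression whose mean square distance from $x(t)$ is below $\delta$, both in $\mathcal H$ and, with high probability, on the graph.

Assume this for all earlier times. By Lemma 4.4 and the boundedness of $\mathcal J$, the inputs $h(0),\dots,h(t-1)$ are approximated by expressions in both systems, the distance now being the mean of $\min(|\cdot|,1)$. By Lemma 4.3, we may take these expressions to be polynomials in a finite family $\mathbf Z$ of expressions with values in $\mathcal G$. The same lemma shows that the empirical law of the data and $\mathbf Z^G$ converges with all moments. It converges weakly as well, because the data are bounded and $\mathbf Z$ is Gaussian. Hence the empirical law of the data and the inputs converges.

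We can now make three replacements, each with an arbitrarily small mean square error in both systems. First replace $f_t$ by a bounded Lipschitz function, using weak convergence and almost sure continuity. Next replace the inputs by their polynomial approximations. The result is a bounded continuous function of the data and $\mathbf Z$. Finally replace this function by a polynomial close to it in $L^2$; the empirical error converges to the limiting one by uniform integrability. This completes the induction and proves the stated convergence.

For the classical dynamics it remains to show that $\mathbb P(h(t)=0)=0$. Let $X_t=\sqrt w\,x(t)$, and let $\mathcal E_t$ be the span of $v,X_0,\dots,X_t$, with $\mathcal E_{-1}=\mathbb Rv$. The projection $\Pi$ on $\mathcal U$ is injective on $\mathcal E_t$, because a bounded element of $\mathcal G$ is zero. The space $\mathcal K_t=\Pi\mathcal E_t\otimes L^2(\gamma_0)$ is invariant under $\mathcal J$. Let $\mathcal D_t$ be the $\sigma$-field generated by the data and $\mathcal K_t\cap\mathcal G$.

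We claim that $X_t$ is $\mathcal D_{t-1}$-measurable and that $X_t\notin\mathcal E_{t-1}$. This is clear for $t=0$. Suppose that it holds up to time $t$. Then the elements of $\mathcal K_s$ are $\mathcal D_s$-measurable for $s\le t$, and the Gaussian projection of $X_t$ lies in $\mathcal K_{t-1}$. The component $U$ of $\Pi X_t$ orthogonal to $\Pi\mathcal E_{t-1}$ is nonzero, and
$$\mathcal JX_t\in\mathcal WU+\mathcal K_{t-1}.$$
By (4.1), $\mathcal WU$ is a nondegenerate Gaussian variable independent of $\mathcal D_{t-1}$. So $h(t)$ has no atoms. Also, $X_{t+1}$ is measurable with respect to $\mathcal D_t$ but not to $\mathcal D_{t-1}$, whence $X_{t+1}\notin\mathcal E_t$. ∎

The optimization now becomes a problem in Hilbert space. The idea is that a neuron's knowledge splits into a Gaussian observation of $v$ and a part lying in $\mathcal U$. The function $R$ gives the quality of the second part in terms of the first. The synapses turn the second part into a new Gaussian observation, whose quality is given by $S$.

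For $X\in\mathcal H$ put $X^\circ=X-\langle X,v\rangle v$ and $\operatorname{snr}(X)=\langle X,v\rangle^2/\|X^\circ\|^2$, with $\operatorname{snr}(0)=0$. For a closed subspace $\mathcal V$,
$$\operatorname{snr}(\mathcal V):=\sup_{X\in\mathcal V}\operatorname{snr}(X)=\frac1{\operatorname{dist}(v,\mathcal V)^2}-1 .$$
The supremum is attained at the projection of $v$ on $\mathcal V$.

**Lemma 5.2.** *Let $\mathcal Y\subset\mathbb Rv\oplus\mathcal G$ be a closed subspace with $\operatorname{snr}(\mathcal Y)=s<\infty$. Let $\mathcal A$ be the $\sigma$-field generated by $w,y,\eta$ and $\mathcal Y$, and let $\mathcal X=L^2(\mathcal A)\cap\mathcal U$. Then*
$$L^2(\mathcal A)=\mathcal X+\mathcal Y,\qquad\operatorname{snr}(\mathcal X)=R(s).$$
*The minimum of $\frac12\mathbb E|x-\xi|$ over $\mathcal A$-measurable $x$ with values in $[-1,1]$ is $\operatorname{err}(s)$.*

*Proof.* Since $s<\infty$, the map $Y\mapsto Y^\circ$ is bounded below on $\mathcal Y$, and its image $\mathcal N\subset\mathcal G$ is closed. Every $X\in L^2(\mathcal A)$ is measurable with respect to the data and $\mathcal N$. Its projection on $\mathcal G$ therefore equals $Y^\circ$ for some $Y\in\mathcal Y$, and then $X-Y\in\mathcal X$.

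If $s>0$, the projection of $v$ on $\mathcal Y$ is a multiple of $Y_*=\sqrt s\,v+Z_*$, with $Z_*\in\mathcal G$ standard normal. The elements of $\mathcal Y$ orthogonal to $Y_*$ are orthogonal to $v$ and $Z_*$. They are thus independent of the data and $Y_*$. If $s=0$, all of $\mathcal Y$ is independent of the data. Bayes' formula gives
$$\mathbb E[\xi\mid\mathcal A]=\tanh\big(\sqrt{sw}\,Y_*+\ell y\big),$$
where the first term is absent if $s=0$. Jointly with $w$, the argument multiplied by $\xi$ is distributed as $L_s$. This proves the last claim and shows that $\operatorname{dist}(v,L^2(\mathcal A))^2=e(s)$.

For $X\in\mathcal X$ and $Y\in\mathcal Y$, the vectors $X^\circ\in\mathcal U$ and $Y^\circ\in\mathcal G$ are orthogonal. By the Cauchy–Schwarz inequality and its equality case,
$$\frac1{e(s)}-1=\operatorname{snr}(\mathcal X+\mathcal Y)=\operatorname{snr}(\mathcal X)+s .\qquad∎$$

Adding an independent Gaussian variable to $\mathcal Y$ leaves $s$ unchanged and produces subspaces with any smaller value of $s$. Hence $R$ is nondecreasing and $\operatorname{err}$ is nonincreasing. Also $0<R<\infty$, because $e(0)=4\varrho(1-\varrho)<1$ and $e(s)>0$.

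**Lemma 5.3.** *Let $\mathcal X\subset\mathcal U$ be a closed subspace with $\operatorname{snr}(\mathcal X)=u\in(0,\infty)$. Let $\mathcal Y$ be the closed span of the vectors $p(\mathcal J)X$, where $X\in\mathcal X$ and $p$ is a polynomial with $\gamma_0(p)=0$. Then $\mathcal Y\subset\mathbb Rv\oplus\mathcal G$ and*
$$\operatorname{snr}(\mathcal Y)=\sup_{\gamma_0(p)=0}\frac{u\,\gamma_1(p)^2}{u\operatorname{Var}_{\gamma_1}(p)+\gamma_0(p^2)}=S(u).\tag{5.2}$$
*In particular, $S$ is nondecreasing.*

*Proof.* The subspace $v\otimes L^2(\gamma_0)$ of $\mathbb Rv\oplus\mathcal G$ is invariant under $\mathcal J$, and $\mathcal J=\mathcal W$ on its orthogonal complement. Together with (4.1), this gives the inclusion.

We have $\langle v,(z-\mathcal W)^{-1}v\rangle=1/F(z)$. The resolvent identity for a rank one perturbation gives $\langle v,(z-\mathcal J)^{-1}v\rangle=1/(F(z)-1)$. So $\gamma_1$ is the spectral measure of $\mathcal J$ at $v$.

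The projection of $v$ on $\mathcal X$ is a multiple of $X_*=\sqrt u\,v+U$, where $U\in\mathcal U$ is a unit vector orthogonal to $v$. The elements of $\mathcal X$ orthogonal to $X_*$ are orthogonal to $v$ and $U$. They contribute to $\mathcal Y$ only vectors orthogonal to $v$ and to all $p(\mathcal J)X_*$, and can be ignored. With $\tau=\gamma_0+u\gamma_1$,
$$\langle p(\mathcal J)X_*,v\rangle=\sqrt u\,\gamma_1(p),\qquad\|p(\mathcal J)X_*\|^2=\tau(p^2).$$
This proves the first equality in (5.2).

Let $\varphi=d\gamma_0/d\tau$. The constraint $\gamma_0(p)=0$ says that $p\perp\varphi$ in $L^2(\tau)$, and it implies $u\gamma_1(p)=\tau(p)$. Since $\tau$ has compact support, these polynomials are dense in $\varphi^\perp$. Projecting the constant $1$ on $\varphi^\perp$, we get
$$1-\operatorname{dist}(v,\mathcal Y)^2=\frac1u\sup_{p\perp\varphi}\frac{\tau(p)^2}{\tau(p^2)}=\frac1u\Big(1+u-\frac1{\tau(\varphi^2)}\Big).$$
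The atoms of $\gamma_0$ and $\gamma_1$ lie at different points, so $\varphi(1-\varphi)$ vanishes at both. By Lemma 4.1 and (3.2),
$$1-\tau(\varphi^2)=\tau\big(\varphi(1-\varphi)\big)=u\int\frac{q_0q_1}{q_0+uq_1}\,dx=uQ(u).\tag{5.3}$$
Hence $\operatorname{dist}(v,\mathcal Y)^2=Q(u)/(1-uQ(u))$, which is the second equality. ∎

*Proof of Theorem 3.2.* The convergence is Lemma 5.1. Put $\mathcal Y_0=\{0\}$. Obtain $\mathcal A_n$ and $\mathcal X_n$ from $\mathcal Y_n$ as in Lemma 5.2, and $\mathcal Y_{n+1}$ from $\mathcal X_n$ as in Lemma 5.3. These sequences increase, and $\operatorname{snr}(\mathcal Y_n)=s_n$.

The closed span of all $p(\mathcal J)X$, with $X\in\mathcal X_n$ and $p$ an arbitrary polynomial, is invariant under $\mathcal J$. It contains $\mathcal X_n+\mathcal Y_n=L^2(\mathcal A_n)$, and it lies in the closure of $\mathcal X_n+\mathcal Y_{n+1}$. Therefore
$$\mathcal JL^2(\mathcal A_n)\subset L^2(\mathcal A_{n+1}).$$
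By (5.1) and induction, $x(t)$ is $\mathcal A_t$-measurable for every retrieval dynamics. Lemma 5.2 gives $\varepsilon(t)\ge\operatorname{err}(s_t)\ge\operatorname{err}(s_*)$.

For the converse, let $\mathcal A$ be generated by $w,y,\eta$ and the inputs $h(t)$ of all continuous retrieval dynamics. Since a neuron remembers its cue and its inputs, finitely many dynamics can be run one after another. Hence the variables $g(w,y,\eta,h(0),\dots,h(t))$, with $g$ bounded and continuous and $h$ coming from a single dynamics, are dense in $L^2(\mathcal A)$.

Each such variable is a multiple of a possible next state. So its image under $\sqrt w\,\mathcal J\sqrt w$ is $\mathcal A$-measurable. Multiplication by $w^{\pm1/2}$ preserves $L^2(\mathcal A)$, and it follows that $\mathcal J$ does too. By induction, $L^2(\mathcal A_n)\subset L^2(\mathcal A)$ for all $n$.

The optimal $\mathcal A_n$-measurable decision is thus an $L^2$-limit of such variables, which we may truncate to $[-1,1]$. The infimum of $\varepsilon(t)$ is therefore at most $\operatorname{err}(s_n)$. Letting $n\to\infty$ finishes the proof. ∎

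*Proof of Theorem 3.4.* The integrand $(1/q_1+u/q_0)^{-1}$ in (5.3) is concave and homogeneous of degree one in $(q_0,q_1)$. Jensen's inequality and the masses in Lemma 4.1 give
$$S(u)\ge\Big(\frac{\alpha_1}\alpha-1\Big)_++\Big(\frac{\alpha_0}\alpha-1\Big)_+u .\tag{5.4}$$

(a) If $\alpha<\alpha_1$, then $s_*\ge\alpha_1/\alpha-1$. The bound follows because $\operatorname{err}(s)\le\Phi(-\sqrt s)$, which is the error obtained by ignoring the cue.

If $\alpha>\alpha_1$, Lemma 4.1 gives $\gamma_1\le K\gamma_0$ for some $K$. Then $\gamma_1(p)^2\le K\gamma_0(p^2)$, and (5.2) yields $S(u)\le Ku$. For $\varrho=\frac12$ we have $e(s)=1-s+o(s)$, so that $R(s)=o(s)$. For each small $s>0$, continuity in $\varrho$ now gives $S(R(s))<s$ when $\varrho$ is close to $\frac12$. By monotonicity $s_*\le s$. Thus $s_*\to0$ and $\varepsilon_*\to\frac12$.

(b) By (3.4), $R(s)\ge\big(\frac1{4\sqrt\varrho}-1\big)(1+s)$. If $\alpha<\alpha_0$ and $\varrho$ is small, (5.4) gives $S(R(s))\ge1+s$, and so $s_*=\infty$.

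If $\alpha>\alpha_0$, Lemma 4.1 gives $\gamma_0\le K\gamma_1$. For $\gamma_0(p)=0$ we obtain
$$\gamma_1(p)^2=\big(\gamma_0(p-\gamma_1(p))\big)^2\le K\operatorname{Var}_{\gamma_1}(p).$$
Hence $S\le K$ and $s_*<\infty$.

(c) By (5.4) and (3.4), $S(R(s))\ge3(\exp(s/2)-s)$. This exceeds $s$, since $s\exp(-s/2)\le2\exp(-1)<\frac34$. There is no finite fixed point. ∎

*Proof of Theorem 3.6.* Let $\delta=\exp(-(1-2\varrho)^2/(18C\alpha))$. If $c$ is small, then $\delta$ is small and $\|\mathcal W\|\le3$. Since $\sqrt w\,y$ is a unit vector of $\mathcal U$, its image under $\mathcal J$ is $(1-2\varrho)v$ plus an independent centered Gaussian variable of variance $\alpha$. As $|v|\ge C^{-1/2}$, we get $\varepsilon(1)\le\delta$.

Suppose that $\varepsilon=\varepsilon(t)\le2\delta$. Then $X=\sqrt w\,x(t)$ equals $v-2v\mathbf 1_E$ for an event $E$ of probability $\varepsilon$, and $\langle X,v\rangle\ge1-2C\varepsilon\ge\frac23$. Let $X_{\mathcal G}$ be the projection of $X$ on $\mathcal G$. Hölder's inequality and the Gaussian fourth moment give
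$$\|X_{\mathcal G}\|^2=-2\mathbb E[v\mathbf 1_EX_{\mathcal G}]\le2\sqrt C\,3^{1/4}\varepsilon^{3/4}\|X_{\mathcal G}\|,$$
so that $\|X_{\mathcal G}\|^2\le7C\varepsilon^{3/2}$. Now
$$\mathcal JX=\langle X,v\rangle v+\mathcal W(X-X_{\mathcal G})+\mathcal WX_{\mathcal G}.$$
By (4.1), the middle term is a centered Gaussian variable of variance at most $\alpha$, independent of the data. An error requires one of the last two terms, multiplied by $\xi$, to be at most $-1/(3\sqrt C)$. The Gaussian tail bound and Chebyshev's inequality yield
$$\varepsilon(t+1)\le\delta+567\,C^2\varepsilon^{3/2}\le2\delta,$$
provided $c$ is small enough. ∎

*Proof of Proposition 3.7.* For $\nu=\delta_\lambda$, the non-real values of $F(x)$ lie on the circle $|F-\lambda|^2=\alpha$, and $x'=x-\lambda=2\operatorname{Re}(F-\lambda)$. The function $\operatorname{Im}F/(\pi\alpha)$ is the semicircle density of variance $\alpha$ in the variable $x'$. The denominator in (3.2) equals $a-bx'$, where
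$$a=\alpha(1+u)+(1-\lambda)^2+u\lambda^2,\qquad b=1-\lambda-u\lambda .$$
By the quadratic equation for the Cauchy transform of the semicircle law, $Q(u)$ is the unique solution of
$$b^2Q^2-aQ+\alpha=0,\qquad b^2Q^2\le\alpha .$$

Take $u=R(s)$ and abbreviate $e=e(s)$. Then $s$ is a fixed point of $S\circ R$ exactly when $Q(u)=e$. Substituting $u=1/e-1-s$ gives
$$be=(1+\lambda s)e-\lambda,\qquad b^2e^2-ae+\alpha=-e\,\psi(s).$$
So every fixed point is a zero of $\psi$.

Conversely, $\psi(0)>0$, so $\psi'\le0$ at the first positive zero. Since $R$ is nondecreasing, $e'\le-e^2$. At that zero we therefore have
$$0\ge\psi'=\lambda^2-2\lambda(1+\lambda s)e-(1+\lambda s)^2e'-\alpha\ge b^2e^2-\alpha .$$
Hence $e=Q(u)$, and the first zero is a fixed point. ∎

## Appendix: On the loops of the examples

The deterministic examples are vertex-transitive. For the complete graph, (3.1) tends to $\delta_1$. For the modular graph, $P$ has the eigenvalues $(nj-k)/(k(n-1))$, $0\le j\le k$, with multiplicities $\binom kj(n-1)^{k-j}$. Only $j=1$ keeps a positive mass in (3.1), so $\nu=\delta_{1/k}$.

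For the lattice, let $f$ be the uniform density on $[-1,1]$. Riemann sums and Fourier inversion give, for $k\ge2$,
$$d\,(P^k)_{ii}\longrightarrow\big(2f^{*k}(0)\big)^D=\Big(\frac1\pi\int\operatorname{sinc}^k\omega\,d\omega\Big)^D .$$
This is the moment of order $k-2$ of the measure used in Corollary 3.11.

The random examples reduce to their expected adjacency matrices.

**Lemma A.1.** *Let the edges be independent, let $\bar P=\mathbb EP$ have bounded row sums, and let $d\gg\log N$. Then the maximal degree is $O(d)$ with high probability. For bounded deterministic diagonal matrices $D_l$, the differences*
$$d(PD_1P)_{ii}-\sum_j\bar P_{ij}(D_1)_{jj}$$
*and, for $k\ge2$,*
$$d(PD_1\cdots PD_kP)_{ii}-d(\bar PD_1\cdots\bar PD_k\bar P)_{ii}$$
*have absolute values whose average over $i$ tends to zero in probability.*

*Proof.* The degree bound follows from Chernoff's inequality. The first difference is centered and has variance $O(1/d)$.

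For $k\ge2$, closed walks that repeat a vertex contribute $O(1/d)$ to both terms, by the degree bound and (4.2). The remaining walks are cycles through $i$, and their contribution to the difference is centered. Two cycles are correlated only if they share an edge. Their union is then connected and has at most $2k-1$ vertices other than $i$. So the expected number of such pairs in $G$ is $O(d^{2k-1})$. Each cycle has weight $O(d^{-k})$, and the variance is $O(1/d)$. ∎

For the graph of Corollary 3.9, $\bar P_{ij}=w_iw_j/N$ for $i\ne j$. This gives (H2) for $k=1$. The terms with $k\ge2$ are $O(d/N)$, so $\nu=\delta_0$.

For the small world, $\bar P$ is $1-p+o(1)$ times the transition matrix of the ring, plus a matrix with entries $O(1/N)$. Terms involving the latter matrix are $O(d/N)$. Hence, for $k\ge2$,
$$d\,(\bar P^{k+1})_{ii}\longrightarrow\frac{(1-p)^k}\pi\int\operatorname{sinc}^{k+1}\omega\,d\omega .$$
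The row sums of $\bar P$ tend to $1$. This identifies the measure used in Corollary 3.11.
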